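\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\mathbf e}
\newcommand{\bc}{\mathbf c}
\newcommand{\bN}{\mathbf N}
\newcommand{\bx}{\mathbf x}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\newcommand{\fM}{\mathfrak M}
\newcommand{\eps}{\varepsilon}
\newcommand{\fl}[1]{\left\lfloor#1\right\rfloor}
\newcommand{\rf}[1]{\left\lceil#1\right\rceil}

\title[The Hilbert--Kamke problem for fractional powers]
{The Hilbert--Kamke problem for\\ fractional powers of primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $c_1>\cdots>c_r>0$ be non-integers with sum $\kappa$, and consider the system
$$
\fl{p_1^{c_j}}+\cdots+\fl{p_s^{c_j}}=N_j\qquad(1\le j\le r)
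$$
in primes $p_1,\ldots,p_s$. We show that $O(c_1^2+\kappa+r)$ variables suffice
for solubility, subject only to a real condition. This is the true order of
magnitude whenever $c_1^2\ll\kappa+r$. For the exponents
$1-\theta,\ldots,n-\theta$ with $0<\theta<1$ we need only $n^2+n+1$ variables,
whereas the classical system with exponents $1,\ldots,n$ needs exponentially many.
Along the way we extend Vinogradov's mean value theorem to systems with
non-integer exponents.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
The \emph{Hilbert--Kamke problem} asks how many variables are needed to solve
$$
x_1^j+\cdots+x_s^j=N_j\qquad(1\le j\le n)
$$
in natural numbers, for all large $N_1,\ldots,N_n$ that satisfy the natural real
and congruence conditions. A counting argument shows that at least $n(n+1)/2$ are
required. Arkhipov~\cite{Ark} proved that the answer is in fact $2^{n+o(n)}$, the
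obstruction being $2$-adic.

With non-integer exponents no such obstruction is expected, and the counting
argument should give the right order of magnitude. The case of one exponent $c$
has a long history. Piatetski-Shapiro~\cite{PS} solved the inequality
$|p_1^c+\cdots+p_s^c-N|<\tau$ with $O(c\log c)$ primes, and
Deshouillers~\cite{Des} and Arkhipov and Zhitkov~\cite{AZ} treated Waring's problem
for the numbers $\fl{x^c}$. When all variables are of comparable size,
Poulias~\cite{Pou} obtained the expected number of integer solutions to the
inequality with about $4c^2$ variables, and Bhargava~\cite{Bha} has reduced this to
$c^2+O(c^{3/2})$. For systems, Tolev~\cite{Tol} solved a pair of such inequalities
in five primes when both exponents are close to one; see also Zhai~\cite{Zha}.

Here we treat any number of non-integer exponents, of any size. Our bounds match
the counting argument up to a constant factor as soon as there are enough
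equations, and in particular for the shifted Hilbert--Kamke system. We know of no
earlier bound of the right order for a family of systems with unbounded exponents.

\subsection{Main results}
Fix $r\ge2$ and a vector $\bc=(c_1,\ldots,c_r)$ of non-integers with
$c_1>\cdots>c_r>0$. Put
$$
\kappa=c_1+\cdots+c_r\qquad\text{and}\qquad
K=\max_{1\le j\le r}\bigl(\rf{c_j}+j-1\bigr).
$$
Given $s$, we call $\bN=(N_1,\ldots,N_r)\in\R^r$ \emph{$(\delta,X)$-admissible} if
the equations $y_1^{c_j}+\cdots+y_s^{c_j}=N_j$ $(1\le j\le r)$ have a real solution
with
$$
\delta X\le y_i\le X\qquad\text{and}\qquad |y_i-y_{i'}|\ge\delta X\quad(i\ne i').
$$

\begin{theorem}
\label{thm:HK}
Fix $\delta,\tau>0$ and an integer
$$
s>\min\bigl\{K(K+1),\ 2r+40\kappa+27c_1^2\bigr\}.
$$
If $X$ is large enough and $\bN$ is $(\delta,X)$-admissible, then the system
\begin{equation}
\label{eq:ineq}
\bigl|p_1^{c_j}+\cdots+p_s^{c_j}-N_j\bigr|<\tau\qquad(1\le j\le r)
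\end{equation}
has $\gg X^{s-\kappa}(\log X)^{-s}$ solutions in primes $p_i\asymp X$. If also
$\bN\in\Z^r$, then so does the system
\begin{equation}
\label{eq:floor}
\fl{p_1^{c_j}}+\cdots+\fl{p_s^{c_j}}=N_j\qquad(1\le j\le r).
\end{equation}
\end{theorem}

Let $H(\bc)$ be the least $s\ge r$ such that, for every $\delta>0$ and all large
$X$, the system~\eqref{eq:floor} is soluble in primes for every
$(\delta,X)$-admissible $\bN\in\Z^r$. For small $\delta$ there are $\gg X^\kappa$
such vectors, because the Jacobian of the real system has rank $r$ (see
Lemma~\ref{lem:zeros}). Only $O(X^s(\log X)^{-s})$ tuples of primes are available
to represent them. Hence $H(\bc)>\kappa$, and we obtain the following.

\begin{corollary}
If $c_1^2\le A(\kappa+r)$, then
$$
\tfrac12(\kappa+r)\le H(\bc)\le(40+27A)(\kappa+r).
$$
For $n\ge 2$, $0<\theta<1$ and $\bc=(n-\theta,\ldots,2-\theta,1-\theta)$ we have
$$
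\tfrac12n(n-1)<H(\bc)\le n^2+n+1.
$$
\end{corollary}

When $\kappa+r$ is much smaller than $c_1^2$, our results do not determine the
order of $H(\bc)$.

The two bounds in Theorem~\ref{thm:HK} come from two mean value estimates. For a
compact interval $I\subset(0,\infty)$, an \emph{$I$-sum} is a function
$$
F(\alpha)=\sum_{n\in XI}a_n\,\e(\alpha_1n^{c_1}+\cdots+\alpha_rn^{c_r})
\qquad(\alpha\in\R^r)
$$
with complex coefficients $|a_n|\le1$. The first estimate is an analogue of
Vinogradov's mean value theorem.

\begin{theorem}
\label{thm:MV1}
For fixed $I$ and $\eps>0$, every $I$-sum satisfies
$$
\int_{[-1,1]^r}|F(\alpha)|^{K(K+1)}\,d\alpha\ll X^{K(K+1)-\kappa+\eps}.
$$
\end{theorem}

For $\bc=(n-\theta,\ldots,1-\theta)$ we have $K=n$, so the moment is the same as
for the classical system. If $\theta<1/n$, the diagonal solutions show that no
smaller even moment obeys the corresponding bound.

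The second estimate is superior when $r$ is large compared with $c_1$.

\begin{theorem}
\label{thm:MV2}
Fix $\eps>0$, an integer $s\ge\fl{2r+40\kappa+27c_1^2}$, and pairwise disjoint
compact intervals $I_1,\ldots,I_s\subset(0,\infty)$. If $F_i$ is an $I_i$-sum for
each $i$, then
$$
\int_{[-1,1]^r}|F_1(\alpha)\cdots F_s(\alpha)|\,d\alpha\ll X^{s-\kappa+\eps}.
$$
\end{theorem}

Both estimates rest on the work of Bourgain, Demeter and Guth~\cite{BDG}. The use
of Taylor expansion to pass from a fractional power to Vinogradov's system goes
back to~\cite{AZ}; see also~\cite{Pou}. For one exponent, Bhargava~\cite{Bha}
shortens the range of the variables repeatedly and acquires a new polynomial
equation each time. Our proof of Theorem~\ref{thm:MV1} also shortens the range
repeatedly, but at each step it \emph{exchanges} one inequality for one equation.
The dimension thus stays equal to $K$, and the same moment serves throughout. For
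Theorem~\ref{thm:MV2} we apply the large sieve to Taylor coefficients, as in
Vinogradov's method (see Vaughan~\cite[Chapter~5]{Vau}), but at several base points
at once. Counting frequencies one scale at a time is also a feature of the work of
Chow and Dietmann~\cite{CD} on integer powers.

\subsection{Notation}
We write $\e(t)=\exp(2\pi it)$, and $|\xi|$ is the maximum norm of a vector $\xi$.
For $\xi\in\R^r$ and $t>0$ we put
$$
\phi_\xi(t)=\xi_1t^{c_1}+\cdots+\xi_rt^{c_r}.
$$
The letter $p$ is reserved for primes, and $X$ is always large. Implied constants
may depend on $\bc$, $\eps$, and any other parameters and intervals that have been
fixed. They never depend on $X$, $\bN$ or the coefficients $a_n$. Note that a
translate $F(\alpha+\beta)$ of an $I$-sum is again an $I$-sum.

\section{Proof of Theorem~\ref{thm:HK}}

In this section we assume Theorems~\ref{thm:MV1} and~\ref{thm:MV2}.

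\subsection{Preliminaries}
The hypothesis that the exponents are not integers enters mainly through the next
lemma.

\begin{lemma}
\label{lem:zeros}
Fix positive integers $\ell,m,u,v$ with $m\le\min\{r,uv\}$, and pairwise disjoint
compact intervals $I_1,\ldots,I_u\subset(0,\infty)$. If $\xi_j=0$ for all $j>m$,
and $t_g\in I_g$ for each $g$, then
$$
\max_{1\le g\le u}\ \max_{\ell\le i<\ell+v}\bigl|\phi_\xi^{(i)}(t_g)\bigr|\gg|\xi|.
$$
\end{lemma}

\begin{proof}
Let $|\xi|=1$. As no $c_j$ is an integer, $\phi_\xi^{(\ell)}$ is a nontrivial linear
combination of $m$ distinct powers of $t$. By Descartes' rule of signs it has at
most $m-1<uv$ positive zeros, counted with multiplicity. So the maximum is never
zero, and the lemma follows by compactness and homogeneity.
\end{proof}

\subsection{Exponential sums over primes}
We need a power saving that is uniform in $\xi$, but its size is unimportant.

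\begin{lemma}
\label{lem:integers}
Fix $I$ and $0<a<b$. There is $\eta>0$ such that
$$
\sum_{n\in J}\e(\phi_\xi(n/Y))\ll Y^{1-\eta}
$$
for every interval $J\subset YI$, provided that $Y^a\le|\xi|\le Y^b$.
\end{lemma}

\begin{proof}
Let $\ell$ be the least positive integer with $|\xi|\le Y^{\ell-1/2}$, and put
$\lambda=|\xi|Y^{-\ell}$. Then $\lambda\le Y^{-1/2}$. Also $\lambda\ge Y^{a-1}$ if
$\ell=1$, and $\lambda>Y^{-3/2}$ otherwise.

Put $h=\phi_\xi^{(\ell)}/|\xi|$. On $I$, the derivatives of $h$ of order at most $r$
are bounded, and $\max_{0\le i<r}|h^{(i)}|\gg1$ by Lemma~\ref{lem:zeros}. Hence $I$
splits into $O(1)$ intervals, on each of which $|h^{(i)}|\gg1$ for a single $i<r$.
It follows that for small $\Delta>0$ the set where $|h|\le\Delta$ has measure
$O(\Delta^{1/r})$. Since $h'$ has fewer than $r$ zeros, this set consists of $O(1)$
intervals, so it contributes $O(Y\Delta^{1/r}+1)$ to the sum.

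The rest of $J$ consists of $O(1)$ intervals on which the $\ell$th derivative of
the phase is monotonic, with modulus between $\Delta\lambda$ and $O(\lambda)$. If
$\ell=1$, each contributes $O(\Delta^{-1}Y^{1-a})$ by the Kusmin--Landau inequality.
If $\ell\ge2$, put $L=2^{\ell-1}$. Van der Corput's
estimate~\cite[Theorems~5.9 and~5.13]{Tit} shows that each contributes
$$
\ll\Delta^{-1}\bigl(Y\lambda^{1/(2L-2)}+Y^{1-2/L}\lambda^{-1/(2L-2)}\bigr)
\ll\Delta^{-1}Y^{1-1/(4L)}.
$$
As $\ell$ is bounded, it remains to take for $\Delta$ a small negative power of $Y$.
\end{proof}

\begin{lemma}
\label{lem:primes}
Fix $I$ and $0<a<b$. There is $\eta>0$ such that
$$
\sum_{p\in XI}\e(\phi_\xi(p/X))\ll X^{1-\eta}\qquad(X^a\le|\xi|\le X^b).
$$
\end{lemma}

\begin{proof}
We use partial summation and Vaughan's identity~\cite[\S13.4]{IK}, with both
parameters equal to $X^{1/10}$. It is then enough to save a power of $X$ in
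$$
T_1=\sum_{m\le X^{1/5}}\max_J\biggl|\sum_{n:\,mn\in J}\e(\phi_\xi(mn/X))\biggr|
$$
and in
$$
T_2=\sum_{M<m\le2M}\ \sum_{n:\,mn\in J}a_mb_n\,\e(\phi_\xi(mn/X))
\qquad(X^{1/10}\ll M\ll X^{1/2}),
$$
where $J\subset XI$ is an interval and $|a_m|,|b_n|\le1$. For $T_1$ we apply
Lemma~\ref{lem:integers} with $Y=X/m$. For $T_2$ we put $Y=X/M$. By Cauchy's
inequality,
$$
|T_2|^2\ll Y\sum_{m,m'}\biggl|\sum_n\e(\phi_\zeta(n/Y))\biggr|,\qquad
\zeta_j=\xi_j\bigl((m/M)^{c_j}-(m'/M)^{c_j}\bigr),
$$
where $n\asymp Y$ runs over an interval. The pairs with $|m-m'|\le MX^{-a/2}$
contribute $O(X^2/M+X^{2-a/2})$. Since $|\zeta|\asymp|\xi||m-m'|/M$, all other pairs
satisfy $Y^{a/3}\le|\zeta|\le Y^{3b}$, and Lemma~\ref{lem:integers} applies to them.
\end{proof}

\subsection{The system of inequalities}
Put
$$
\Phi(t)=\bigl(t_1^{c_j}+\cdots+t_s^{c_j}\bigr)_{j\le r}\qquad\text{and}\qquad
z=\bigl(N_jX^{-c_j}\bigr)_{j\le r}.
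$$
Admissibility says that $z$ lies in the image under $\Phi$ of the compact set of
points of $[\delta,1]^s$ with $\delta$-separated coordinates. We may therefore fix
one such point $t^*$ and assume that $|z-\Phi(t^*)|\le\delta_1$, where
$\delta_1\in(0,\delta/4]$ depends on $t^*$ and is chosen as follows.

By Lemma~\ref{lem:zeros} with $u=m=r$ and $\ell=v=1$, the Jacobian of $\Phi$ in the
variables $t_1,\ldots,t_r$ is nonsingular at $t^*$. The implicit function theorem
gives $\delta_1$ such that, whenever $|z'-\Phi(t^*)|\le2\delta_1$ and
$|t_i-t_i^*|\le\delta_1$ for all $i>r$, there are $t_1,\ldots,t_r$ with
\begin{equation}
\label{eq:implicit}
\Phi(t)=z'\qquad\text{and}\qquad|t_i-t_i^*|\le\delta/4\quad(i\le r).
\end{equation}

The intervals $I_i=[t_i^*-\delta/3,t_i^*+\delta/3]$ are pairwise disjoint. Let
$$
S_i(\alpha)=\sum_{p\in XI_i}\e(\phi_\alpha(p)).
$$
By our assumption on $s$, either Theorem~\ref{thm:MV1} (with H\"older's inequality)
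or Theorem~\ref{thm:MV2} gives
\begin{equation}
\label{eq:mean}
\int_{[-1,1]^r}\prod_{i=2}^s|S_i(\alpha+\beta_i)|\,d\alpha\ll X^{s-1-\kappa+\eps},
\end{equation}
uniformly for $\beta_2,\ldots,\beta_s\in\R^r$.

Put $\vartheta=\min\{1/5,c_r/2\}$. By Lemma~\ref{lem:primes} with
$\xi_j=\alpha_jX^{c_j}$, there is $\eta_0\in(0,\vartheta/2]$ such that
\begin{equation}
\label{eq:far}
S_i(\alpha)\ll X^{1-\eta_0}\qquad(1/2\le|\alpha|\le X).
\end{equation}
Put $a=\eta_0/(2r)$ and $\fM=\prod_j[-X^{a-c_j},X^{a-c_j}]$. The same lemma gives
$\eta_1\in(0,\eta_0]$ such that
\begin{equation}
\label{eq:minor}
S_i(\alpha)\ll X^{1-\eta_1}\qquad(\alpha\notin\fM,\ |\alpha|\le X).
\end{equation}
All of our counts have the main term
$$
\cM=\int_{\fM}S_1(\alpha)\cdots S_s(\alpha)\,\e(-\alpha\cdot\bN)\,d\alpha.
$$

Fix a smooth function $W\ge0$ with compact support in $(0,1)$, such that $\int W=1$
and $W\ge1$ on $[1/3,2/3]$. For $\alpha\in\R^r$ put
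$$
V(\alpha)=\prod_{j=1}^r\int_\R W(y)\,\e(-\alpha_jy)\,dy.
$$
For $\tau\le L_j\le X^{c_j-\vartheta}$ consider the weighted count
\begin{align*}
R(L)&=\sum_{p_1\in XI_1,\ldots,p_s\in XI_s}\ \prod_{j=1}^r\frac1{L_j}
W\biggl(\frac{p_1^{c_j}+\cdots+p_s^{c_j}-N_j}{L_j}\biggr)\\
&=\int_{\R^r}V(L_1\alpha_1,\ldots,L_r\alpha_r)\,
S_1(\alpha)\cdots S_s(\alpha)\,\e(-\alpha\cdot\bN)\,d\alpha.
\end{align*}
On $\fM$, which has measure $O(X^{ra-\kappa})$, the factor $V$ equals
$1+O(X^{a-\vartheta})$, and we have $(r+1)a\le\vartheta/2$. Everywhere this factor
is $O((1+|\alpha|)^{-A})$ for any fixed $A$, so the region $|\alpha|>X$ is
negligible. In the remaining region we bound $S_1$ by~\eqref{eq:minor} and
apply~\eqref{eq:mean} on each unit cube. This yields
\begin{equation}
\label{eq:RL}
R(L)=\cM+O(X^{s-\kappa-\eta_1/2}).
\end{equation}

To bound $\cM$ from below, take $L_j=X^{c_j-\vartheta}$. Choose any primes
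$p_{r+1},\ldots,p_s$ such that $t_i=p_i/X$ is within $\delta_1$ of $t_i^*$, and
solve~\eqref{eq:implicit} with $z_j'=z_j+X^{-\vartheta}/2$. Then choose any primes
$p_1,\ldots,p_r$ with $|p_i-Xt_i|\le\delta_2X^{1-\vartheta}$. If the constant
$\delta_2>0$ is small enough, every argument of $W$ lies in $[1/3,2/3]$, so the tuple
has weight at least $X^{r\vartheta-\kappa}$. Since $1-\vartheta>7/12$, the prime
number theorem in short intervals~\cite{Hux2} shows that there are
$\gg X^{s-r\vartheta}(\log X)^{-s}$ such tuples. By~\eqref{eq:RL},
\begin{equation}
\label{eq:main}
\operatorname{Re}\cM\gg X^{s-\kappa}(\log X)^{-s}.
\end{equation}
Applying~\eqref{eq:RL} again with $L_j=\tau$, we obtain the assertion
about~\eqref{eq:ineq}.

\subsection{The system of equations}
Now let $\bN\in\Z^r$, and put
$$
G_i(\alpha)=\sum_{p\in XI_i}\prod_{j=1}^rW(\{p^{c_j}\})\,\e(\alpha_j\fl{p^{c_j}})
=\sum_{h\in\Z^r}V(\alpha+h)S_i(\alpha+h).
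$$
The second expression comes from the Fourier series of the smooth periodic
functions $y\mapsto W(\{y\})\,\e(-\alpha_j\{y\})$. The integral
$$
R=\int_{[-1/2,1/2]^r}G_1(\alpha)\cdots G_s(\alpha)\,\e(-\alpha\cdot\bN)\,d\alpha
$$
counts solutions of~\eqref{eq:floor} with bounded nonnegative weights.

For $|\alpha|\le1/2$, the bound~\eqref{eq:far} and the rapid decay of $V$ give
$$
G_i(\alpha)=V(\alpha)S_i(\alpha)+O(X^{1-\eta_0}).
$$
On $\fM$ this equals $S_i(\alpha)+O(X^{1-\eta_0})$, so $\fM$ contributes
$\cM+O(X^{s-\kappa-\eta_0/2})$ to $R$. Outside $\fM$ we have
$G_1(\alpha)\ll X^{1-\eta_1}$ by~\eqref{eq:minor}. Expanding the other factors and
using~\eqref{eq:mean}, we see that the integral of $|G_2\cdots G_s|$ is
$O(X^{s-1-\kappa+\eps})$. Thus $R=\cM+O(X^{s-\kappa-\eta_1/2})$,
and~\eqref{eq:main} completes the proof.

\section{Proof of Theorem~\ref{thm:MV1}}

\subsection{Preliminaries}
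\label{sec:prelim}
We use the decoupling theorem of Bourgain, Demeter and Guth~\cite{BDG}. For the
version with a general curve, see also Guo, Li, Yung and
Zorin-Kranich~\cite[\S3]{GLYZ}.

\begin{lemma}
\label{lem:decoupling}
Fix a compact interval $I$ and a smooth curve $\gamma:I\to\R^K$ such that
$\gamma'(t),\ldots,\gamma^{(K)}(t)$ are linearly independent for every $t\in I$. For
$0<\Delta<1$, cut $I$ into intervals $U$ of length $\Delta$, the last one possibly
shorter. Let $f_U$ be Schwartz functions on $\R^K$ such that the Fourier transform
of $f_U$ is supported within distance $\Delta^K$ of $\gamma(U)$. Then
$$
\Bigl\|\sum_Uf_U\Bigr\|_{K(K+1)}\ll
\Delta^{-\eps}\Bigl(\sum_U\|f_U\|_{K(K+1)}^2\Bigr)^{1/2}.
$$
\end{lemma}

We also need Vinogradov's mean value theorem, which is proved in~\cite{BDG} and by
Wooley~\cite{Woo}. It holds on any interval by translation invariance.

\begin{lemma}
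\label{lem:VMVT}
Let $2w=d(d+1)$ and $Y\ge1$. The system
$$
x_1^i+\cdots+x_w^i=x_{w+1}^i+\cdots+x_{2w}^i\qquad(1\le i\le d)
$$
has $O_{d,\eps}(Y^{w+\eps})$ solutions in integers from any given interval of length
at most $Y$.
\end{lemma}

In the rest of this section $2w=K(K+1)$. Note that $K\ge r\ge2$. Fix an even smooth
function $\rho\ge0$ supported in $[-1/(4w),1/(4w)]$ with $\int\rho=1$. Its Fourier
transform $\psi$ is real, and $\psi\ge1/2$ on $[-1,1]$. The $2w$-fold convolution of
$\rho$ is
$$
\Psi(y)=\int_\R\psi(\alpha)^{2w}\,\e(\alpha y)\,d\alpha.
$$
It is supported in $[-1/2,1/2]$ and satisfies $0\le\Psi\le\Psi(0)$, with
$\Psi(0)>0$.

Write
$$
\sigma_\lambda(\bx)=\sum_{k=1}^w\bigl(x_k^\lambda-x_{w+k}^\lambda\bigr).
$$
For an interval $J\subset XI$ and integers $\ell\ge0$ and $0\le m\le r$, we count the
solutions of a mixed system of $\ell$ equations and $m$ inequalities by
$$
Z_{\ell,m}(J)=\sum_{\substack{\bx\in(J\cap\Z)^{2w}\\
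\sigma_1(\bx)=\cdots=\sigma_\ell(\bx)=0}}\ \prod_{j=1}^m\Psi(\sigma_{c_j}(\bx)).
$$
By orthogonality, this equals
$$
\int_{[0,1]^\ell}\int_{\R^m}\biggl|\sum_{n\in J}
\e\biggl(\sum_{i\le\ell}\beta_in^i+\sum_{j\le m}\alpha_jn^{c_j}\biggr)\biggr|^{2w}
\prod_{j\le m}\psi(\alpha_j)^{2w}\,d\alpha\,d\beta.
$$
The integrand is nonnegative. Hence, for any integers $h_1,\ldots,h_\ell$,
\begin{equation}
\label{eq:shift}
\sum_{\substack{\bx\in(J\cap\Z)^{2w}\\ \sigma_i(\bx)=h_i\ (i\le\ell)}}\
\prod_{j=1}^m\Psi(\sigma_{c_j}(\bx))\le Z_{\ell,m}(J).
\end{equation}

\subsection{Exchanging an inequality for an equation}
Put
$$
Y_m=X^{1-c_m/K}\quad(1\le m\le r)\qquad\text{and}\qquad Y_{r+1}=|I|X,
$$
where we may suppose that $|I|>0$. Then $1<Y_1<\cdots<Y_{r+1}$. For $0\le m\le r$,
let $A_m(Y)$ be the maximum of $Z_{K-m,m}(J)$ over intervals $J\subset XI$ of length
at most $Y$.

\begin{lemma}
\label{lem:shorten}
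For $1\le m\le r$ we have
$$
A_m(Y_{m+1})\ll X^\eps(Y_{m+1}/Y_m)^wA_m(Y_m).
$$
\end{lemma}

\begin{proof}
Put $\ell=K-m$ and $\gamma(t)=(t,\ldots,t^\ell,t^{c_1},\ldots,t^{c_m})$. Suppose that
the derivatives of orders $1,\ldots,K$ of some linear combination of the coordinates
vanish at a point. Lemma~\ref{lem:zeros}, applied to the orders $\ell+1,\ldots,K$,
shows that the last $m$ coefficients are zero. The remaining polynomial is then zero
too. So Lemma~\ref{lem:decoupling} applies to $\gamma$.

Take $\Delta=Y_m/X$, and let
$$
(T_1,\ldots,T_K)=(X^K,\ldots,X^K,X^{c_1},\ldots,X^{c_m}).
$$
Each $T_i$ is at least $X^{c_m}=\Delta^{-K}$. Therefore, for any interval
$J\subset XI$, the function
$$
f_J(\xi)=\prod_{i=1}^K\psi(\xi_i/T_i)\sum_{n\in J}\e(\xi\cdot\gamma(n/X))
\qquad(\xi\in\R^K)
$$
has Fourier support within distance $\Delta^K$ of $\gamma(J/X)$. For $i\le\ell$, the
factor $\Psi(X^{K-i}\sigma_i(\bx))$ vanishes unless the integer $\sigma_i(\bx)$ is
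zero. Expanding the power, we find that
$$
\|f_J\|_{2w}^{2w}=T_1\cdots T_K\,\Psi(0)^\ell\,Z_{\ell,m}(J).
$$
If $J$ has length at most $Y_{m+1}$, then $f_J$ is the sum of $O(Y_{m+1}/Y_m)$
functions $f_{J\cap XU}$, with $U$ as in Lemma~\ref{lem:decoupling}. That lemma now
gives the result.
\end{proof}

\begin{lemma}
\label{lem:exchange}
For $1\le m\le r$ we have
$$
A_m(Y_m)\ll X^{K-m+1-c_m}A_{m-1}(Y_m).
$$
\end{lemma}

\begin{proof}
Again put $\ell=K-m$. Let $J\subset XI$ have length at most $Y_m$, fix $x_0\in J$,
and suppose that $\bx$ contributes to $Z_{\ell,m}(J)$. Put
$$
\pi_i=\sum_{k=1}^w\bigl((x_k-x_0)^i-(x_{w+k}-x_0)^i\bigr).
$$
By the binomial theorem, $\pi_i=0$ for $0\le i\le\ell$, and
$\pi_{\ell+1}=\sigma_{\ell+1}(\bx)$. For $j\le m$ we have
$|\sigma_{c_j}(\bx)|\le1/2$, so Taylor's theorem gives
$$
\sum_{i=\ell+1}^K\binom{c_j}{i}\frac{\pi_i}{x_0^i}
\ll X^{-c_j}+(Y_m/X)^{K+1}\ll X^{-c_m}.
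$$
The $m\times m$ matrix of binomial coefficients here is nonsingular, by
Lemma~\ref{lem:zeros} at the point $t=1$. Consequently
$$
\sigma_{\ell+1}(\bx)\ll X^{\ell+1-c_m}.
$$
The definition of $K$ ensures that $\ell+1\ge c_m$. Hence the integer
$\sigma_{\ell+1}(\bx)$ takes $O(X^{\ell+1-c_m})$ values. For each value we bound
$\Psi(\sigma_{c_m}(\bx))$ by $\Psi(0)$ and apply~\eqref{eq:shift}. This gives
$Z_{\ell,m}(J)\ll X^{\ell+1-c_m}Z_{\ell+1,m-1}(J)$.
\end{proof}

\subsection{Concluding the proof}
Since $\psi\ge1/2$ on $[-1,1]$, $\Psi\ge0$ and $|a_n|\le1$, the integral in
Theorem~\ref{thm:MV1} is $O(Z_{0,r}(XI))$. Summing~\eqref{eq:shift} over the possible
values of $\sigma_1(\bx),\ldots,\sigma_{K-r}(\bx)$, we obtain
$$
Z_{0,r}(XI)\ll X^{1+2+\cdots+(K-r)}A_r(Y_{r+1}).
$$
Now apply Lemmas~\ref{lem:shorten} and~\ref{lem:exchange} for $m=r,\ldots,1$ in turn.
Since $1+2+\cdots+K=w$, the outcome is
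$$
Z_{0,r}(XI)\ll X^{w-\kappa+r\eps}(X/Y_1)^wA_0(Y_1).
$$
By Lemma~\ref{lem:VMVT} we have $A_0(Y_1)\ll Y_1^{w+\eps}$, and the theorem follows.

\section{Proof of Theorem~\ref{thm:MV2}}

\subsection{Preliminaries}
We substitute $\xi_j=\alpha_jX^{c_j}$ and divide each sum by $X$. Thus we work with
\emph{normalized $I$-sums}
$$
f(\xi)=\frac1X\sum_{n\in XI}a_n\,\e(\phi_\xi(n/X))\ll1
$$
on the box $\cB=\prod_j[-X^{c_j},X^{c_j}]$, and we must show that
\begin{equation}
\label{eq:goal}
\int_\cB|f_1(\xi)\cdots f_s(\xi)|\,d\xi\ll X^\eps.
\end{equation}
We use the large sieve in several variables; see Huxley~\cite[Theorem~1]{Hux1}.

\begin{lemma}
\label{lem:sieve}
Fix $k\ge1$ and $b>0$. Let $Q$ be a trigonometric polynomial on $(\R/\Z)^k$ of degree
at most $D_i$ in the $i$th variable, where $D_i\ge1$. Let $\Gamma$ be a finite set,
any two points of which are at distance at least $b/D_i$ modulo one in some
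coordinate $i$. Then
$$
\sum_{\beta\in\Gamma}|Q(\beta)|^2\ll D_1\cdots D_k\,\|Q\|_2^2.
$$
\end{lemma}

\subsection{Bounds at a single scale}
In the next two lemmas, $f_1,f_2,\ldots$ are normalized sums attached to fixed,
pairwise disjoint compact intervals $I_1,I_2,\ldots\subset(0,\infty)$.

\begin{lemma}
\label{lem:bottom}
The integral of $|f_1\cdots f_r|^2$ over any cube of side $X$ is $O(1)$.
\end{lemma}

\begin{proof}
For $t\in I_1\times\cdots\times I_r$ put $v(t)=(t_1^{c_j}+\cdots+t_r^{c_j})_{j\le r}$.
Then $v(t)-v(t')=D(t-t')$, where the matrix entry $D_{jg}$ is the mean of
$c_jy^{c_j-1}$ for $y$ between $t_g'$ and $t_g$. If $\xi D=0$, then $\phi_\xi'$ has a
zero in every $I_g$, and Lemma~\ref{lem:zeros} gives $\xi=0$. By compactness,
$|v(t)-v(t')|\gg|t-t'|$.

Thus $f_1\cdots f_r$ is an exponential sum with $O(X^r)$ terms, whose coefficients are
at most $X^{-r}$ in modulus and whose frequencies are $\gg1/X$ apart. After a
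translation, the cube is centered at the origin. Insert the weight
$\prod_j\psi(\xi_j/X)^2$, with $\psi$ as in \S\ref{sec:prelim}, and integrate over
$\R^r$. Only $O(X^r)$ pairs of frequencies contribute, and each contributes
$O(X^{r}\cdot X^{-2r})$.
\end{proof}

For a positive integer $M<c_1$, let $m_M$ be the number of $j$ with $c_j>M$, and put
$$
u_M=\rf{m_M/M}\qquad\text{and}\qquad q_M=4M(4M+1).
$$

\begin{lemma}
\label{lem:scale}
Let $\Xi\subset\cB$ be a finite set such that $X^M\le|\xi-\xi'|\le X^{2M}$ for all
distinct $\xi,\xi'\in\Xi$. Then
$$
\sum_{\xi\in\Xi}\ \prod_{g=1}^{u_M}|f_g(\xi)|^{q_M}\ll X^\eps.
$$
\end{lemma}

\begin{proof}
We drop the subscript $M$. Put $d=4M$ and $Y=\fl{X^{1/2}}$, so that $q=d(d+1)$.
Translating $\Xi$ by one of its points, we may assume that $|\xi|\le X^{2M}$ on
$\Xi$. The differences still satisfy $|\xi_j-\xi_j'|\le2X^{c_j}$.

Cut the range of $f_g$ into $O(X/Y)$ blocks of at most $Y$ consecutive integers. By
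H\"older's inequality, it suffices to prove the lemma with each $f_g$ replaced by
$$
\frac1Y\sum_{0\le h<Y}a_{g,h}\,\e\bigl(\phi_\xi(t_g+h/X)\bigr),
$$
uniformly for $t_g\in I_g$ and $|a_{g,h}|\le1$. The Taylor expansion of the phase to
order $d$ has error $O(X^{2M}(Y/X)^{d+1})=O(1/Y)$. So the modulus of this sum is
$|P_g(\beta_g(\xi))|+O(1/Y)$, where
$$
P_g(\beta)=\frac1Y\sum_{0\le h<Y}a_{g,h}\,\e(\beta_1h+\cdots+\beta_dh^d),
\qquad\beta_{g,i}(\xi)=\frac{\phi_\xi^{(i)}(t_g)}{i!\,X^i}.
$$
It is therefore enough to prove that
\begin{equation}
\label{eq:sieve}
\sum_{\xi\in\Xi}\ \prod_{g=1}^u|Q_g(\beta_g(\xi))|^2\ll X^\eps,
\end{equation}
where each $Q_g$ is either $P_g^{q/2}$ or the constant $Y^{-q/2}$. In both cases $Q_g$
has degree $O(Y^i)$ in the $i$th variable, and $\|Q_g\|_2^2\ll Y^{-q/2+\eps}$ by
Lemma~\ref{lem:VMVT}. Also $\prod_{i\le d}Y^i=Y^{q/2}$. Hence~\eqref{eq:sieve} follows
from Lemma~\ref{lem:sieve} in $ud$ variables, once we have checked the spacing
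condition.

Let $\zeta=\xi-\xi'$ with $\xi\ne\xi'$ in $\Xi$. There is a constant $B\ge1$ such that
$|\beta_{g,i}(\zeta)|\le B|\zeta|X^{-i}$ for all $g$ and all $i\le d$. Let $\ell$ be the
least integer with $2B|\zeta|\le X^\ell$. Then $M+1\le\ell\le2M+1$ and
$|\zeta|\gg X^{\ell-1}$. For $j>m$ we have $c_j<M$, so $\zeta_j=o(|\zeta|)$. Since
$uM\ge m$, we may apply Lemma~\ref{lem:zeros} with $v=M$ to the first $m$ coordinates
of $\zeta$. It gives $g\le u$ and $i\in[\ell,\ell+M-1]$ such that
$$
|\zeta|X^{-i}\ll|\beta_{g,i}(\zeta)|\le1/2.
$$
Here $i\le3M\le d$. Also $i\le2(\ell-1)$, whence
$|\zeta|X^{-i}\gg X^{-i/2}\gg Y^{-i}$. Thus $\beta_{g,i}(\xi)$ and $\beta_{g,i}(\xi')$
are $\gg Y^{-i}$ apart modulo one, as required.
\end{proof}

\subsection{Concluding the proof}
Let $M$ run over those of the numbers $1,2,4,\ldots$ that are less than $c_1$. We have
$q_M\le20M^2$ and
$$
\sum_MMm_M=\sum_{j=1}^r\sum_{M<c_j}M\le2\kappa,\qquad\sum_MM^2\le\tfrac43c_1^2.
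$$
Therefore
$$
2r+\sum_Mu_Mq_M\le2r+40\kappa+27c_1^2,
$$
and the integer on the left is at most $s$.

Arrange $I_1,\ldots,I_s$ from left to right, and select disjoint runs of consecutive
intervals: $r$ runs of length $2$, and $u_M$ runs of length $q_M$ for each $M$.
Different runs have disjoint convex hulls, and each $f_i$ in a run is a normalized sum
attached to the hull of that run. The product of the $|f_i|$ over a run of length $q$ is
at most the sum of the $|f_i|^q$. We bound the unused factors trivially. The integrand
in~\eqref{eq:goal} is then bounded by $O(1)$ functions of the form
$$
\Pi_0(\xi)\prod_M\Pi_M(\xi),
$$
where $\Pi_0$ is a product of squares as in Lemma~\ref{lem:bottom}, and $\Pi_M$ is a
product of $q_M$th powers as in Lemma~\ref{lem:scale}.

For $L=1,2,4,\ldots$ put
$$
E(L)=\sup_{\mathcal C}\int_{\mathcal C\cap\cB}\Pi_0(\xi)\prod_{M<L}\Pi_M(\xi)\,d\xi,
$$
where $\mathcal C$ runs over closed axis-parallel cubes of side $X^L$.
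Lemma~\ref{lem:bottom} gives $E(1)\ll1$.

Let $\mathcal C$ have side $X^{2M}$, and cover $\mathcal C\cap\cB$ by a grid of closed
cubes $\mathcal C'$ of side $X^M$. In each nonempty set
$\mathcal C'\cap\mathcal C\cap\cB$ choose a point where $\Pi_M$ is largest. Sorted by
the parities of the grid coordinates, these points form at most $2^r$ sets, each of
which satisfies the hypothesis of Lemma~\ref{lem:scale}. It follows that
$$
E(2M)\ll X^\eps E(M).
$$
Finally, let $L$ be the least of $1,2,4,\ldots$ that exceeds $c_1$. Then $\cB$ lies in a
cube of side $X^L$, and $E(L)\ll X^{O(\eps)}$. As $\eps>0$ is arbitrary, this
proves~\eqref{eq:goal}, and with it Theorem~\ref{thm:MV2}.

\end{document}
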